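\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{quest}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\CT}{\mathcal{T}}

\begin{document}

\title[Unstable classes and Lescot's question]
{Unstable classes and Lescot's question}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a commutative Noetherian local ring with residue field $k$. Lescot asked whether
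the classes in $\Ext_R(k,M)$ that die in some syzygy of $M$ all do so after a number of steps
that depends only on $R$. We show that the answer is negative, and that no bound need exist
even for one module. The counterexample is a cyclic module over an Artinian Koszul algebra,
and is defined over any field. We also compute Lescot's invariant for every ring of the form
$S[x]/(x^2)$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{What is an unstable class?}

Let $R$ be a commutative Noetherian local ring with residue field $k$. Let $M$ be a finitely
generated $R$-module, and let $\Omega^nM$ be its $n$-th syzygy in a minimal free resolution.

\sssec{}

Iterating the connecting homomorphism, we obtain maps
$$\Ext^*_R(k,M)\to \Ext^{*+n}_R(k,\Omega^nM).$$
Denote the kernel of the $n$-th map by $\sU_n(M)$. These kernels form a chain
$$0=\sU_0(M)\subset \sU_1(M)\subset \sU_2(M)\subset\dots,$$
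and the elements of its union $\sU(M)$ are called \emph{unstable}. Set
$$\sigma(M):=\inf\{n\,|\,\sU_n(M)=\sU(M)\},\qquad \sigma(R):=\sup_M\,\sigma(M).$$
The notation $\sigma(R)$ will always refer to this invariant of the ring.

\medskip

The following question was raised by J.~Lescot in \cite{Le}. We use the formulation of
S.~Iyengar, S.~Maitra and T.~Tribone, see \cite[Question 1.3]{IMT}.

\begin{quest} \label{q:Lescot}
Is $\sigma(R)$ finite for every local ring $R$?
\end{quest}

\ssec{Why would one want a bound?}

There are two ways to say what the finiteness of $\sigma(M)$ is good for.

\sssec{}

The first one concerns Bass numbers $\mu^i(M)=\dim_k\Ext^i_R(k,M)$, which were the subject of \cite{Le}.
If $\beta_n(M)$ denotes the $n$-th Betti number, we always have
\begin{equation} \label{e:Bass}
\mu^i(\Omega^{n+1}M)\leq \beta_n(M)\cdot \mu^i(R)+\mu^{i-1}(\Omega^nM).
\end{equation}
The finiteness of $\sigma(M)$ means that for large $n$ this is an equality for all $i$. The Bass numbers
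of all high syzygies are then given by a recursion.

\sssec{}

The second one, which was brought out in \cite{IMT}, concerns stable cohomology (see \cite{AV} for this
theory). The subspace $\sU(M)$ is the kernel of the comparison map
$$\Ext_R(k,M)\to \widehat{\Ext}_R(k,M).$$
The inequality $\sigma(M)\leq n$ holds exactly when this map is injective for the module $\Omega^nM$. Thus,
a positive answer to Question \ref{q:Lescot} would say that stabilization loses nothing on high syzygies,
whatever the singularities of $R$.

\ssec{Earlier work}

\sssec{}

Lescot proved that $\sigma(R)$ is finite if $R$ is Gorenstein or Golod. Many more cases were added in
\cite{IMT}. They include the rings that receive a Golod homomorphism from a complete intersection,
and rings of small codepth.

\sssec{} \label{sss:s}

The method of \cite{IMT} is to regard $\Ext_R(k,R)$ as a module over the Yoneda algebra $\Ext_R(k,k)$,
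and to show that $\sigma(R)$ is finite if this module is finitely generated.

\medskip

Let $s(R)$ be the least integer $s$ such that $\Ext_R(k,R)$ is generated in degrees $\leq s$, with $s(R)=\infty$
if there is none. In this notation the estimate reads
$$\sigma(R)\leq s(R)+1.$$
We recall why it holds in Proposition \ref{p:upper bound}.

\ssec{The results}

\sssec{}

Our main theorem answers Question \ref{q:Lescot} in the negative. The failure is not
only one of uniformity in $M$.

\begin{thm} \label{t:main}
Let $k$ be any field. There exist a standard graded Artinian Koszul $k$-algebra $R$, with Hilbert series
$$1+10y+15y^2+12y^3+4y^4,$$
and a cyclic $R$-module $M$ of length $10$, such that
$$\sU_n(M)\neq \sU_{n+1}(M) \text{ for every } n\geq 0.$$
In particular, $\sigma(M)=\infty$ and $\sigma(R)=\infty$.
\end{thm}

For this module, every syzygy carries a non-zero unstable class, and for every $n$ the inequality
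\eqref{e:Bass} is strict for some $i$. The nilpotents in $R$ are not essential:

\begin{cor} \label{c:UFD}
For every $r\geq 2$ there is a Cohen--Macaulay local unique factorization domain of dimension $r$ that has a
cyclic module $M$ of finite length with $\sigma(M)=\infty$.
\end{cor}

\sssec{}

Our second theorem says that the estimate of Sect.~\ref{sss:s} becomes an equality once we adjoin one element of
square zero.

\begin{thm} \label{t:dual numbers}
For any commutative Noetherian local ring $S$ we have
$$\sigma\left(S[x]/(x^2)\right)=s(S)+1.$$
In particular, the left-hand side is finite if and only if $\Ext_S(k,S)$ is finitely generated over $\Ext_S(k,k)$.
\end{thm}

\sssec{Where the example comes from}

We start from the ring
$$k[a,b]/(a,b)^2\otimes k[c,d]/(c,d)^2,$$
whose Yoneda algebra is a tensor product of two free algebras. That modules over this ring can have
very complicated cohomology was shown by J.-E.~Roos \cite{Ro}. The device of transferring a pathology from a module
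to a ring by a square-zero extension is also an old one, see \cite{Gu} and \cite{An}.

\medskip

Theorem \ref{t:main} needs two further ingredients. One is a description of the filtration $\sU_n(M)$ over a square-zero
extension in terms of the base ring. The other is a module whose cocycles behave like the runs of a machine. It moves
letters from one free algebra to the other, and each time it does so it uses up one term of a free resolution.

\ssec{Contents of the paper}

\sssec{}

Sect.~\ref{s:unstable} collects the formal properties of the filtration $\sU_n(M)$. This material is known from
\cite{Le} and \cite{IMT}. We give the proofs, which are short, to keep the paper self-contained.

\sssec{}

Sect.~\ref{s:square-zero} deals with square-zero extensions. Its outcome is Proposition \ref{p:reduction}, on which
both theorems rest.

\sssec{}

Theorem \ref{t:main} and Corollary \ref{c:UFD} are proved in Sect.~\ref{s:example}, and
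Theorem \ref{t:dual numbers} in Sect.~\ref{s:dual numbers}. These two sections can be read in either order.

\ssec{Conventions and notation}

\sssec{Rings and complexes}

Local rings are commutative and Noetherian, and $k$ stands for the residue field. Complexes of modules are
indexed homologically, so that $X[n]_i=X_{i-n}$. We write $X_{<n}$ for the subcomplex formed by the terms
of degree $<n$, and $X_{\geq n}$ for the quotient $X/X_{<n}$.

\medskip

By a \emph{free complex} we mean a complex of finitely generated free modules. A free complex $P$ is
\emph{minimal} if $k\otimes_R P$ has zero differential.

\sssec{Cohomology}

For an object $X$ of the derived category $D(R)$ we put
$$\sE_R(X):=\bigoplus_i\, \sE_R^i(X),\qquad \sE^i_R(X):=\Hom_{D(R)}(k,X[i]).$$
Composition makes $\sE_R(X)$ a graded right module over $\sE_R(k)=\Ext_R(k,k)$, functorially in $X$.

\section{Unstable classes} \label{s:unstable}

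In this section $R$ is a local ring and $M$ is a finitely generated $R$-module.

\ssec{The set-up}

\sssec{}

Let $F\to M$ be a minimal free resolution. Then $F_{\geq n}\simeq \Omega^nM[n]$, and the exact triangle
$F_{<n}\to M\to \Omega^nM[n]$ gives
\begin{equation} \label{e:U as image}
\sU_n(M)=\im\left(\sE_R(F_{<n})\to \sE_R(M)\right).
\end{equation}

Any two free resolutions map to each other over $M$, and a map of complexes preserves the subcomplexes
$(-)_{<n}$. Therefore \eqref{e:U as image} is valid for an arbitrary free resolution $F$.

\ssec{A K\"unneth formula}

\begin{lem} \label{l:Kunneth}
For an $R$-module $X$ and a bounded free complex $P$ there is an isomorphism of graded vector spaces
$$\sE_R(X\otimes_R P)\simeq \sE_R(X)\otimes_k H(k\otimes_R P),$$
functorial in $X$ and in $P$.
\end{lem}

\begin{proof}
Let $X\to I$ be an injective resolution. Then $I\otimes_RP$ is an injective resolution of $X\otimes_RP$. The complex
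$\Hom_R(k,I)$ consists of $k$-vector spaces, so
$$\Hom_R(k,I\otimes_RP)\simeq \Hom_R(k,I)\otimes_RP\simeq \Hom_R(k,I)\otimes_k(k\otimes_RP).$$
Now pass to homology.
\end{proof}

We will use the following two immediate consequences.

\begin{cor} \label{c:Kunneth}
Let $P$ be a bounded free complex.

\smallskip

\noindent{\em(a)} If $P$ is minimal, the map $\sE_R(P)\to \sE_R(P_{\geq n})$ is surjective for every $n$.

\smallskip

\noindent{\em(b)} If a map of modules $X\to Y$ induces zero on $\sE_R$, then so does
$X\otimes_RP\to Y\otimes_RP$.
\end{cor}

\ssec{Passing to syzygies}

\begin{lem} \label{l:syzygies}
The iterated connecting homomorphism induces isomorphisms, of degree $n$,
$$\sU_{n+m}(M)/\sU_n(M)\simeq \sU_m(\Omega^nM).$$
In particular, $\sigma(M)\leq n$ if and only if $\sU(\Omega^nM)=0$.
\end{lem}

\begin{proof}
Take $F$ minimal. Up to a shift, $\sU_m(\Omega^nM)$ is the image of $\sE_R((F_{<n+m})_{\geq n})$ in $\sE_R(F_{\geq n})$.
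By Corollary \ref{c:Kunneth}(a), this is also the image of $\sE_R(F_{<n+m})$, and hence of $\sU_{n+m}(M)$. The kernel is
$\sU_n(M)$ by definition.
\end{proof}

\sssec{}

Let $\epsilon^i$ be the dimension of the degree $i$ part of $\sU_1(\Omega^nM)$. The long exact sequence attached to
$0\to \Omega^{n+1}M\to F_n\to \Omega^nM\to 0$ yields
$$\mu^i(\Omega^{n+1}M)=\beta_n(M)\cdot\mu^i(R)+\mu^{i-1}(\Omega^nM)-\epsilon^i-\epsilon^{i-1}.$$
By Lemma \ref{l:syzygies}, equality in \eqref{e:Bass} holds for all $i$ if and only if $\sU_{n+1}(M)=\sU_n(M)$.

\ssec{The upper bound}

\begin{prop}[cf. \cite{IMT}] \label{p:upper bound}
We have $\sigma(R)\leq s(R)+1$.
\end{prop}

\begin{proof}
We may assume that $s=s(R)$ is finite. Let $F\to M$ be a minimal free resolution and let $n>s$.
By Corollary \ref{c:Kunneth}(a), there is an exact sequence of $\sE_R(k)$-modules
$$\sE_R(F_{<n})\to \sE_R(F_{<n+1})\to \sE_R(F_n[n])\to 0.$$
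The third term is generated in degrees $\leq s-n<0$. So the middle term is generated by the image of the first one,
together with elements of negative degree. The latter go to zero in $\sE_R(M)$. Hence $\sU_{n+1}(M)=\sU_n(M)$ for all $n>s$.
\end{proof}

\section{Square-zero extensions} \label{s:square-zero}

In this section $S$ is a local ring and $N$ is a finitely generated $S$-module. We put
$$L:=S\cdot x\oplus N,\qquad R:=S\oplus L,$$
where $S\cdot x$ is free of rank one, and $R$ is made into a ring by declaring $L^2=0$. We have local homomorphisms
$S\to R\to S$, whose composition is the identity.

\ssec{A vanishing statement}

The summand $S\cdot x$ is there for the sake of the next lemma.

\begin{lem} \label{l:vanishing}
The projection $R\to S$ induces the zero map $\sE_R(R)\to \sE_R(S)$.
\end{lem}

\begin{proof}
Let $S\to I$ be an injective resolution over $S$. We regard $I$ as a complex of $R$-modules on which $L$ acts by zero. Consider
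the complex of injective $R$-modules $\Hom_S(R,I)$ and the map
$$\operatorname{ev}:\Hom_S(R,I)\to I,\qquad \phi\mapsto \phi(x).$$
It is $R$-linear, since $L\cdot x=0$.

\medskip

Every class in $\sE_R(\Hom_S(R,I))$ is represented by an actual map of complexes out of $k$. The image of such a map is killed by $x$, and
$\phi(x)=(x\cdot \phi)(1)$. So $\operatorname{ev}$ induces zero on $\sE_R$.

\medskip

Let $\lambda:R\to S$ be the $S$-linear map that takes the coefficient of $x$. Define an $R$-linear map
$$R\to \Hom_S(R,S)\to \Hom_S(R,I),\qquad r\mapsto (r'\mapsto \lambda(rr')).$$
The element $\lambda(rx)$ is the image of $r$ in $S$. Thus the composition of this map with $\operatorname{ev}$ equals $R\to S\to I$.
Since $S\to I$ is a quasi-isomorphism, the lemma follows.
\end{proof}

\begin{cor} \label{c:surjective}
For any bounded free complex $P$ over $R$, the map $\sE_R(LP)\to \sE_R(P)$ is surjective.
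\end{cor}

\begin{proof}
By Lemma \ref{l:vanishing} and Corollary \ref{c:Kunneth}(b), the map $\sE_R(P)\to \sE_R(P/LP)$ is zero.
\end{proof}

\ssec{Reduction to the base ring}

\sssec{} \label{sss:weights}

We grade $R$ by placing $S$ in \emph{weight} $0$ and $L$ in weight $1$. Let $M=\bigoplus_i M^{(i)}$ be a finitely generated
$R$-module with a compatible grading, such that $M^{(i)}=0$ for $i>1$. Set
$$C:=M^{(1)}.$$
Restriction of scalars along $S\to R$, followed by the $S$-linear projection $M\to C$, defines a map
$$\rho:\sE_R(M)\to \sE_S(M)\to \sE_S(C).$$

\sssec{} \label{sss:Q}

Let $Q$ be a free complex over $S$, concentrated in degrees $\geq 0$, that represents the weight $0$ part of
$M\otimes^{\mathbf L}_RS$. Then $H_0(Q)=M^{(0)}/LM^{(-1)}$, and the action of $L$ on $M$ gives a map of complexes
$$L\otimes_SQ\to L\otimes_SH_0(Q)\to C.$$
Define
$$\sJ_n:=\im\left(\sE_S(L\otimes_SQ_{<n})\to \sE_S(C)\right).$$
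Two choices of $Q$ are homotopy equivalent, compatibly with the identifications of $H_0$. So $\sJ_n$ is independent of the choice.

\begin{prop} \label{p:reduction}
For every $n\geq 0$ we have $\rho(\sU_n(M))=\sJ_n$.
\end{prop}

\begin{proof}
Choose a free resolution $F\to M$ that is graded by weight. By \eqref{e:U as image} and Corollary \ref{c:surjective},
the subspace $\sU_n(M)$ is the image of $\sE_R(LF_{<n})$. Hence $\rho(\sU_n(M))$ is the image of the composition
\begin{equation} \label{e:composition}
\sE_R(LF_{<n})\to \sE_S(LF_{<n})\to \sE_S(C).
\end{equation}

The complex $LF_{<n}$ is killed by $L$, so it comes from a complex of $S$-modules by restriction along $R\to S$. The two restriction
functors $D(S)\to D(R)\to D(S)$ compose to the identity. Therefore the first arrow in \eqref{e:composition} is surjective.

\medskip

As a complex of $S$-modules, $LF\simeq L\otimes_S(F/LF)$ is the direct sum of its weight components. Only the component of
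weight $1$ can map non-trivially to $C$. That component is $L\otimes_SQ$ for $Q=(F/LF)^{(0)}$, and its map to $C$ is the one of
Sect.~\ref{sss:Q}. So the second arrow in \eqref{e:composition} has image $\sJ_n$.
\end{proof}

\section{The counterexample} \label{s:example}

In this section $k$ is an arbitrary field, and unadorned tensor products are taken over $k$.

\ssec{The ring and the module}

\sssec{}

Set
$$S:=k[a,b]/(a,b)^2\otimes k[c,d]/(c,d)^2\otimes k[z]/(z^2).$$
Let $N$ be the vector space with basis $u,u',v,w,f,g$. We let the variables act on it by
$$a\cdot u=z\cdot u'=d\cdot v=b\cdot w=f,\qquad c\cdot u=a\cdot u'=g,$$
all other products of a variable and a basis vector being zero. Any product of two variables acts by zero, so $N$ is an $S$-module.

\sssec{}

Let $R=S\oplus S\cdot x\oplus N$ be the ring of Sect.~\ref{s:square-zero}. It is a standard graded algebra, in which
$a,b,c,d,z,x,u,u',v,w$ have degree $1$. Its Hilbert series is
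$$(1+2y)^2(1+y)^2+4y+2y^2=1+10y+15y^2+12y^3+4y^4.$$
The module of Theorem \ref{t:main} is
$$M:=R/(z,x,u,u',v).$$

\sssec{} \label{sss:data}

The ideal in question is homogeneous for the weight grading, and
$$M^{(0)}=S/zS,\qquad C=M^{(1)}=k\cdot w.$$
So $M$ has length $9+1=10$, and we are in the situation of Sect.~\ref{sss:weights}.

\medskip

The module $M$ has a free resolution that lives in weights $\geq 0$. Hence the weight $0$ part of $M\otimes_R^{\mathbf L}S$ is just $S/zS$, and
we can take
$$Q=\bigoplus_{p\geq 0}\,S\cdot e_p,\qquad e_p\mapsto z\cdot e_{p-1},$$
with $e_p$ in degree $p$ and $e_{-1}=0$. The map $L\otimes_SQ\to C\simeq k$ vanishes on the summand $x\cdot Q$. On
$N\otimes_SQ$ it takes the coefficient of $w\otimes e_0$.

\ssec{The equations}

\sssec{}

Let $\CT$ be the graded tensor product
$$k\langle\alpha,\beta\rangle\otimes k\langle\gamma,\delta\rangle\otimes k[\tau],$$
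where all five letters have cohomological degree $1$. Thus letters from different factors anti-commute, and there are no other relations.

\medskip

Over an algebra $k\oplus V$ with $V^2=0$, the minimal resolution of $k$ is the bar complex, with terms $(k\oplus V)\otimes V^{\otimes i}$.
The minimal resolution $G$ of $k$ over $S$ is the tensor product of three such complexes. Dualizing, we identify $\Hom_S(G,S)$ with
$\CT\otimes S$, the differential being left multiplication by
\begin{equation} \label{e:twist}
\alpha\otimes a+\beta\otimes b+\gamma\otimes c+\delta\otimes d+\tau\otimes z.
\end{equation}
For a bounded complex $X$, the cohomology of $\Hom_S(G,S)\otimes_SX$ is $\sE_S(X)$. In particular, $\sE_S(C)=\CT$.

\begin{prop} \label{p:key}
For every $n\geq 0$, the element $\gamma^n\delta\in\CT$ belongs to $\sJ_{n+1}$, but not to $\sJ_n$.
\end{prop}

In view of Proposition \ref{p:reduction}, this gives $\sU_n(M)\neq\sU_{n+1}(M)$ for all $n$. We first rewrite the proposition as a statement about
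two linear equations. Its two halves are then proved in Sects.~\ref{ss:existence} and \ref{ss:non-existence}.

\sssec{}

Put
$$\CT_n:=\bigoplus_{0\leq p<n}\,\CT\cdot e_p.$$
The letters act on $\CT_n$ by left multiplication. We introduce two more operators:
$$\partial(t\cdot e_p):=(-1)^{\deg t}\,t\cdot e_{p-1},\qquad \theta:=\tau+\partial.$$
Both of them anti-commute with each of $\alpha,\beta,\gamma,\delta$.

\medskip

The complex $\Hom_S(G,S)\otimes_SQ_{<n}\otimes_SN$, which computes $\sE_S(N\otimes_SQ_{<n})$, is $\CT_n\otimes N$. Its differential is obtained from
\eqref{e:twist} by replacing $\tau$ with $\theta$.

\sssec{} \label{sss:equations}

Write a cochain as
$$\phi_u\otimes u+\phi_{u'}\otimes u'+\phi_v\otimes v+\phi_w\otimes w+\phi_f\otimes f+\phi_g\otimes g,$$
with coefficients in $\CT_n$. Its differential involves only $f$ and $g$. Collecting their coefficients, we see that the cochain is a cocycle if and only if
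\begin{align}
\alpha\phi_u+\theta\phi_{u'}+\delta\phi_v+\beta\phi_w&=0, \label{e:first}\\
\gamma\phi_u+\alpha\phi_{u'}&=0. \label{e:second}
\end{align}
By Sect.~\ref{sss:data}, the subspace $\sJ_n\subset\CT$ consists of the coefficients of $e_0$ in $\phi_w$, as $(\phi_u,\phi_{u'},\phi_v,\phi_w)$ runs through the
solutions of this system in $\CT_n$.

\ssec{Construction of a solution} \label{ss:existence}

Here we work in $\CT_{n+1}$.

\sssec{}

The operator $\kappa:=-\theta\gamma$ commutes with $\alpha$ and $\beta$. Set
$$\psi:=\sum_{i=0}^{n-1}\,\kappa^i\alpha^{2(n-1-i)}\beta\delta e_n,$$
which is zero if $n=0$. The sum telescopes:
$$(\alpha^2-\kappa)\psi=(\alpha^{2n}-\kappa^n)\beta\delta e_n=-\delta\alpha^{2n}\beta e_n-\beta\kappa^n\delta e_n.$$

\sssec{}

Define
$$\phi_u:=\alpha\psi,\qquad \phi_{u'}:=\gamma\psi,\qquad \phi_v:=\alpha^{2n}\beta e_n,\qquad \phi_w:=\kappa^n\delta e_n.$$
Equation \eqref{e:first} is the identity just established. Equation \eqref{e:second} holds because $\gamma\alpha+\alpha\gamma=0$.

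\medskip

We have $\phi_w=\pm(\tau+\partial)^n\gamma^n\delta e_n$. In the expansion of $(\tau+\partial)^n$, only the term $\partial^n$ lowers the index
from $n$ to $0$. So the coefficient of $e_0$ in $\phi_w$ is $\pm\gamma^n\delta$. This proves that $\gamma^n\delta\in\sJ_{n+1}$.

\ssec{There is no shorter solution} \label{ss:non-existence}

Since $\sJ_0=0$, we may assume that $n\geq 1$.

\sssec{}

The space $\CT_n$ has a basis of monomials
$$A\cdot B\cdot \tau^m\cdot e_p,\qquad m\geq 0,\quad 0\leq p<n,$$
where $A$ is a word in $\alpha,\beta$ and $B$ is a word in $\gamma,\delta$. We say that a monomial \emph{occurs} in an element if its coefficient there is non-zero.

\medskip

Up to sign, $\alpha$ and $\beta$ act by adding a letter at the beginning of $A$, and $\gamma$ and $\delta$ by adding one at the beginning of $B$. The operator $\tau$ raises $m$,
and $\partial$ lowers $p$. None of these operators sends two different monomials to non-zero multiples of the same monomial.

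\sssec{}

Suppose that we have a solution of \eqref{e:first} and \eqref{e:second} in $\CT_n$ for which $\gamma^n\delta e_0$ occurs in $\phi_w$. We will show, by induction on
$p=1,\dots,n$, that
\begin{equation} \label{e:induction}
\alpha^{2p-2}\beta\gamma^{n-p+1}\delta e_p \ \text{ occurs in } \phi_{u'}.
\end{equation}
For $p=n$ this is absurd, since $e_n$ does not belong to $\CT_n$.

\sssec{}

The monomial $\beta\gamma^n\delta e_0$ occurs in $\beta\phi_w$. It does not occur in $\alpha\phi_u$, since its first word begins with $\beta$. It does not occur in $\delta\phi_v$,
since its second word begins with $\gamma$. Nor does it occur in $\tau\phi_{u'}$. By \eqref{e:first}, it must occur in $\partial\phi_{u'}$. This is
\eqref{e:induction} for $p=1$.

\sssec{}

Assume \eqref{e:induction} for some $p<n$. Then $\alpha^{2p-1}\beta\gamma^{n-p+1}\delta e_p$ occurs in $\alpha\phi_{u'}$, and hence, by \eqref{e:second}, in $\gamma\phi_u$.
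So $\alpha^{2p-1}\beta\gamma^{n-p}\delta e_p$ occurs in $\phi_u$, and
$$\alpha^{2p}\beta\gamma^{n-p}\delta e_p$$
occurs in $\alpha\phi_u$.

\medskip

The first word of this monomial begins with $\alpha$ and the second one with $\gamma$, and it has no factor $\tau$. It therefore occurs in none of $\beta\phi_w$, $\delta\phi_v$, $\tau\phi_{u'}$.
By \eqref{e:first}, it occurs in $\partial\phi_{u'}$, which is \eqref{e:induction} for $p+1$.

\medskip

This completes the proof of Proposition \ref{p:key}. \qed

\ssec{The Koszul property}

To finish the proof of Theorem \ref{t:main}, we have to check that $R$ is Koszul.

\sssec{}

The resolution $G$ is linear, so $S$ is Koszul. We claim that $N$ also has a linear resolution.

\medskip

We have $\Ext_S(N,k)\simeq\sE_S(N^\vee)$, where $N^\vee=\Hom_k(N,k)$. In the complex $\CT\otimes N^\vee$, the differential vanishes on the span of $u^*,u'^*,v^*,w^*$, and sends
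$t\otimes f^*+t'\otimes g^*$ to
$$(\alpha t+\gamma t')\otimes u^*+(\tau t+\alpha t')\otimes u'^*+\delta t\otimes v^*+\beta t\otimes w^*.$$
This expression is zero only for $t=t'=0$. So $\Ext^i_S(N,k)$ is a quotient of $\CT^i\otimes\langle u^*,u'^*,v^*,w^*\rangle$. Since $u,u',v,w$ have degree $1$,
the space $\Tor_i^S(N,k)$ is concentrated in degree $i+1$, as claimed.

\sssec{}

We now use Gulliksen's formula \cite{Gu} for a square-zero extension $R=S\oplus L$, in its graded form:
$$P^R_k(h,y)=\frac{P^S_k(h,y)}{1-h\cdot P^S_L(h,y)}.$$
Here $P$ denotes the Poincar\'e series, in which $h$ records the homological degree and $y$ the internal one. We have just seen that $P^S_k$ and $h\cdot P^S_L$ are power series in $hy$.
Hence so is $P^R_k$, which means that $R$ is Koszul. \qed

\ssec{Proof of Corollary \ref{c:UFD}}

\sssec{}

Let $R$ and $M$ be as above, and let $F\to M$ be a minimal free resolution. Set $T:=R[\![t_1,\dots,t_r]\!]$, and view $R$-modules as $T$-modules on which the $t_i$ act by zero.
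Let $K$ be the Koszul complex that resolves $R$ over $T$. Then $F\otimes_RK$ is a free resolution of $M$ over $T$, and
$$(F\otimes_RK)_{<n}\subset F_{<n}\otimes_RK\subset (F\otimes_RK)_{<n+r}.$$
The middle term is quasi-isomorphic to $F_{<n}$.

\medskip

In $D(R)$, the object $k\otimes^{\mathbf L}_TR\simeq k\otimes_TK$ is a direct sum of $2^r$ shifts of $k$. So for $X\in D(R)$ we have a functorial isomorphism
$\sE_T(X)\simeq\sE_R(X)\otimes\Lambda$, where $\Lambda$ is a graded vector space of dimension $2^r$. Writing $\sU^T_n$ for the filtration over $T$, we obtain
$$\sU^T_n(M)\subset\sU_n(M)\otimes\Lambda\subset\sU^T_{n+r}(M).$$
Hence the chain $\sU^T_n(M)$ does not stabilize.

\sssec{}

By a theorem of R.~Heitmann \cite{He}, a complete local ring of depth $\geq 2$ that contains a field is the completion of a local unique factorization domain. Let $T_0$ be such
a domain for $T$. Like $T$, it is Cohen--Macaulay of dimension $r$.

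\medskip

The module $M$ is cyclic and of finite length over $T_0$. For a bounded complex $X$ of finitely generated $T_0$-modules, flat base change gives
$\sE_{T_0}(X)\simeq\sE_T(T\otimes_{T_0}X)$. By \eqref{e:U as image}, the filtration attached to $M$ is the same over $T_0$ and over $T$. \qed

\section{Dual numbers} \label{s:dual numbers}

In this section we prove Theorem \ref{t:dual numbers}. Thus $S$ is an arbitrary local ring and $R=S[x]/(x^2)$. This is the case $N=0$ of Sect.~\ref{s:square-zero}.

\ssec{The upper bound}

\sssec{}

We have an isomorphism of $R$-modules $R\simeq\Hom_S(R,S)$. By adjunction,
$$\sE_R(R)\simeq\sE_S(S),$$
where $\sE_R(k)$ acts on the right-hand side through the restriction map $\sE_R(k)\to\sE_S(k)$. This map is surjective, since $S\to R$ has a retraction.
So $s(R)=s(S)$, and Proposition \ref{p:upper bound} gives $\sigma(R)\leq s(S)+1$.

\ssec{A module attached to a generator}

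\sssec{}

Let $\xi\in\sE^j_S(S)$ be a class that does not lie in the $\sE_S(k)$-submodule generated by the classes of degree $<j$. Since $\sE_S(S)\neq 0$, the supremum of the degrees $j$ of
such classes is $s(S)$. It is therefore enough to produce a finitely generated $R$-module $M$ with
$$\sU_j(M)\neq\sU_{j+1}(M).$$

\sssec{}

Let $G$ be the minimal free resolution of $k$ over $S$, with $G_0=S$. Put
$$P:=\Hom_S(G_{<j+1},S)[j],\qquad C:=H_0(P).$$
Thus $P_p=\Hom_S(G_{j-p},S)$ for $0\leq p\leq j$, and $C$ is the quotient of $\Hom_S(G_j,S)$ by the coboundaries. The $k$-vector space $\sE^j_S(S)$ is a submodule of $C$. So $\xi$
defines a map $\bar\xi:k\to C$, i.e., an element of $\sE^0_S(C)$.

\sssec{}

Define
$$M:=P_j\oplus\dots\oplus P_0\oplus C,$$
with $P_p$ in weight $-p$ and $C$ in weight $1$. We let $x$ act by the differential on $P_p$ for $p>0$, by the projection $P_0\to C$ on $P_0$, and by zero on $C$.

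\medskip

Let us compute $M\otimes^{\mathbf L}_RS$ using the resolution $\dots\overset{x}\to R\overset{x}\to R$ of $S$, whose $p$-th generator has weight $p$. Its weight $0$ part is $P$. So in
Sect.~\ref{sss:Q} we can take $Q=P$, and
$$\sJ_n=\im\left(\sE_S(P_{<n})\to\sE_S(C)\right).$$
By Proposition \ref{p:reduction}, Theorem \ref{t:dual numbers} follows from the next assertion.

\begin{prop} \label{p:generator}
The element $\bar\xi$ belongs to $\sJ_{j+1}$, but not to $\sJ_j$.
\end{prop}

\ssec{Proof of Proposition \ref{p:generator}}

\sssec{}

By adjunction, a map of complexes $G\to P$ is the same as an $S$-linear map
$$\Phi:(G\otimes_SG)_j\to S$$
that is a cocycle on the subcomplex $G\otimes_SG_{<j+1}$. The induced map $k\to C$ sends $1$ to the class of $\Phi(1\otimes -)\in\Hom_S(G_j,S)$. The map $G\to P$
lands in $P_{<j}$ if and only if $\Phi$ vanishes on $G_j\otimes_SG_0$.

\sssec{}

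Represent $\xi$ by a cocycle, and choose a map of complexes $m:G\otimes_SG\to G$ that lifts the multiplication of $k$. Take $\Phi=\xi\circ m$. The map
$m(1\otimes-)$ is homotopic to the identity of $G$, so $\Phi(1\otimes-)$ differs from $\xi$ by a coboundary. Since $P=P_{<j+1}$, we obtain that $\bar\xi\in\sJ_{j+1}$.

\sssec{}

Suppose that $\bar\xi\in\sJ_j$. Then there is a $\Phi$ as above that vanishes on $G_j\otimes_SG_0$, and for which $\Phi(1\otimes-)$ differs from $\xi$ by a coboundary.

\medskip

In particular, $\Phi$ kills the boundaries of the elements of $G_0\otimes_SG_{j+1}$. So it is a cocycle on the whole of $G\otimes_SG$. It vanishes on the subcomplex $G\otimes_SG_0$, and hence
factors through $G\otimes_SG_{\geq 1}$. As $G$ is minimal,
$$G\otimes_SG_{\geq 1}\simeq k\otimes_SG_{\geq 1}\simeq\bigoplus_{i\geq 1}\,k[i]^{\oplus\beta_i(k)}.$$

Thus, in $D(S)$, the class $\xi$ is a composition
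$$k\to\bigoplus_{i\geq 1}\,k[i]^{\oplus\beta_i(k)}\to S[j].$$
The second map is zero on the summands with $i>j$. Hence $\xi$ is a finite sum of products $\xi'\cdot\eta$, with $\xi'\in\sE_S^{j-i}(S)$, $\eta\in\sE_S^i(k)$ and $i\geq 1$.
This contradicts the choice of $\xi$. \qed

\begin{rem}
The module constructed in this section depends on $\xi$. So when $s(S)=\infty$, the argument shows that $\sigma(M)$ is unbounded, but does not exhibit a module with $\sigma(M)=\infty$.
That is the purpose of the construction in Sect.~\ref{s:example}.
\end{rem}

\end{document}
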